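\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\up[1]{^{(#1)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\twr}{twr}

\title{Linear hypergraphs with Ramsey numbers of full tower height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $k\ge 3$ and $\eps>0$, some linear $k$-uniform hypergraph $H$ satisfies
\[
r(H,K_n\up k)\ge \twr_{k-1}(n^{1-\eps})
\]
for all large $n$. This attains the tower height of the Erd\H os--Rado upper bound and solves a problem of He, Nie, Wigderson, and Yu, whose bound has a power of $\log n$ in place of $n^{1-\eps}$. The hypergraph $H$ may have arbitrarily large girth. For $k=3$ the bound persists when the clique is replaced by a half-bipartite hypergraph, and for that problem we show that the limiting exponent $1$ is optimal among hypergraphs of girth at least four.
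\end{abstract}
\maketitle

\section{Introduction}
For $k$-uniform hypergraphs (or $k$-graphs) $H$ and $F$, the \emph{Ramsey number} $r(H,F)$ is the smallest $N$ such that every $H$-free $k$-graph on $N$ vertices contains $F$ in its complement. Our subject is the \emph{off-diagonal} problem, in which $H$ is fixed and $F=K_n\up k$ is a large clique. A lower bound on $r(H,K_n\up k)$ is then a large $H$-free $k$-graph with no independent set of size $n$.

When $k=2$, these numbers are at most polynomial in $n$ \cite{ES}. For $k\ge3$, Erd\H os and Rado \cite{ER} showed that
\begin{equation}\label{eq:ER}
r(H,K_n\up k)\le \twr_{k-1}(n^{O_H(1)}),
\end{equation}
where $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. How close this is to the truth depends on $H$, already for $k=3$. At one extreme, $r(K_4\up3,K_n\up3)\ge 2^{\Omega(n\log n)}$ \cite{CFS}, and we know of no fixed $3$-graph for which faster growth has been proved. At the other, the growth is polynomial when $H$ lies in an iterated blowup of an edge \cite{EH72}. Gishboliner, Hajebi, and Li \cite{GHL} recently confirmed the conjecture of \cite{CFGY} that all other $3$-graphs have superpolynomial growth.

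A hypergraph is \emph{linear} if no two of its edges share two vertices. Linear $3$-graphs were long expected to have polynomial Ramsey numbers, and indeed $r(H,K_{n,n,n}\up3)$ is polynomial for each of them \cite{FH}. This expectation was refuted by Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete \cite{CFG}, who proved the case $k=3$ of the following theorem. The general case is due to He, Nie, Wigderson, and Yu.

\begin{theorem}[{\cite[Theorem 1.2]{HNWY}}]\label{thm:old}
Given $k\ge3$ and $C>1$, some linear $k$-graph $H$ satisfies $r(H,K_n\up k)\ge\twr_{k-1}((\log n)^C)$ for all large $n$.
\end{theorem}

This leaves a gap of one exponential to \eqref{eq:ER}. The authors of \cite{HNWY} asked whether some linear $3$-graph has $r(H,K_n\up3)\ge 2^{n^c}$ for a constant $c>0$, which would close the gap in every uniformity. To our knowledge, the lower bounds for linear $3$-graphs have remained quasipolynomial. For some natural candidates nothing more is true: Conlon, He, Nie, and Post \cite{CHNP} proved a quasipolynomial upper bound for the Fano plane.

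We answer the question, and show that any $c<1$ can be achieved.

\begin{theorem}\label{thm:main}
Given $k\ge3$ and $\eps>0$, some linear $k$-graph $H$ satisfies
\begin{equation}\label{eq:main}
r(H,K_n\up k)\ge \twr_{k-1}(n^{1-\eps})
\end{equation}
for all large $n$. Moreover, $H$ can be chosen to have arbitrarily large girth.
\end{theorem}

Girth is meant in the sense of Berge,\footnote{A Berge cycle of length $\ell\ge2$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices being taken modulo $\ell$. The girth is the length of a shortest Berge cycle.} so the linear hypergraphs are those of girth at least three. The proof uses only a weak expansion property of $H$. A \emph{hole} in a $k$-graph is a collection of $k$ disjoint vertex sets, its \emph{parts}, such that no edge meets all of them. Following \cite{CHNP}, let $S_{n,n}$ be the \emph{half-bipartite} $3$-graph, which consists of two disjoint $n$-sets $A,B$ and all triples with one vertex in $A$ and two in $B$.

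\begin{theorem}\label{thm:holes}
Given $k\ge3$ and $\eps>0$, there is $\eta>0$ with the following property. If $H$ is a $k$-graph on $h\ge1/\eta$ vertices having no hole with all parts of size at least $\eta h$, then \eqref{eq:main} holds for all large $n$. If $k=3$, then also $r(H,S_{n,n})\ge 2^{n^{1-\eps}}$ for all large $n$.
\end{theorem}

For example, DeBiasio and Tait \cite{DT} proved that in almost every Steiner triple system on $h$ points, each hole has a part of size $o(h)$. Thus, for fixed $\eps$, almost all Steiner triple systems $H$ satisfy $r(H,K_n\up3)\ge2^{n^{1-\eps}}$ for large $n$.

We have not been able to decide whether the exponent in \eqref{eq:main} can be raised to $1$ or beyond. For the half-bipartite problem, however, we have an upper bound with the matching exponent.

\begin{theorem}\label{thm:upper}
If $H$ is a $3$-graph of girth at least four on $h$ vertices, then $r(H,S_{n,n})\le 2^{O_H(n(\log n)^{h-1})}$.
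\end{theorem}

To prove Theorem~\ref{thm:holes}, we build a single hypergraph in which every weighting of the vertices without heavy points has a large hole.

\begin{definition}
Let $0<\eta<1$. A $k$-graph $G$ is \emph{$\eta$-porous} if, for every probability measure $\mu$ on $V(G)$ giving each vertex measure at most $\eta$, there is a hole in $G$ all of whose parts have measure at least $\eta$.
\end{definition}

The heart of the paper is part \ref{it:lower} of the next theorem. Part \ref{it:upper} shows that its $\eps$ cannot be removed. By an \emph{empty $S_{n,n}$} in $G$ we mean a copy of $S_{n,n}$ in the complement of $G$.

\begin{theorem}\label{thm:porous}
\leavevmode
\begin{enumerate}[(i)]
\item\label{it:lower} For every $\eps>0$ there is $\eta>0$ such that, for all large $n$, some $\eta$-porous $3$-graph on at least $2^{n^{1-\eps}}$ vertices has no empty $S_{n,n}$.
\item\label{it:upper} For every $\eta>0$ there is $\eps>0$ such that, for all large $n$, every $\eta$-porous $3$-graph on at least $2^{n^{1-\eps}}$ vertices has an empty $S_{n,n}$.
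\end{enumerate}
\end{theorem}

Higher uniformities are reached by the stepping-up method of Erd\H os, Hajnal, and Rado \cite{EHR}. To obtain just one linear $k$-graph satisfying \eqref{eq:main}, we could apply \cite[Proposition 1.3]{HNWY}. The following variant, proved by adapting the argument there, gives all of Theorem~\ref{thm:holes}.

\begin{proposition}\label{prop:step}
For every $\eta>0$ there is $\eta'>0$ such that the following holds whenever $n\ge k\ge4$. If some $\eta$-porous $(k-1)$-graph on $m$ vertices has no independent set of size $n$, then some $\eta'$-porous $k$-graph on $2^m$ vertices has no independent set of size $n+1$.
\end{proposition}

Section~\ref{sec:step} sets up notation for binary strings and proves Proposition~\ref{prop:step}. Section~\ref{sec:base} contains the $3$-uniform construction, from which we deduce Theorems~\ref{thm:main} and~\ref{thm:holes} in Section~\ref{sec:linear}. The two upper bounds are proved in Section~\ref{sec:upper}. Logarithms are to base $2$.

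\section{Stepping up}\label{sec:step}
Both of our constructions have vertex set $\{0,1\}^m$. For a string $x$ and $0\le t\le m$, let $x|_t$ be the prefix of $x$ of length $t$. Let $\delta(x,y)$ be the length of the longest common prefix of $x$ and $y$, so that $\delta(x,x)=m$. We refer to $0,\dots,m-1$ as \emph{levels}.

Given a reference string $x^*$, we write $\lambda(x)=\delta(x,x^*)$. We will repeatedly use the fact that
\begin{equation}\label{eq:ultra}
\lambda(x)<\lambda(y)\quad\Longrightarrow\quad\delta(x,y)=\lambda(x).
\end{equation}
The next lemma chooses $x^*$ so that $\lambda$ is well spread out. It is a weighted form of the dyadic partitions of \cite{HNWY}.

\begin{lemma}\label{lem:path}
Let $K\ge1$ be an integer, and let $\mu$ be a probability measure on $\{0,1\}^m$ giving each string measure at most $4^{-K}$. There are a string $x^*$ and integers $0=t_0<t_1<\dots<t_K\le m$ such that
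\[
\mu(\{x:t_i\le\lambda(x)<t_{i+1}\})\ge4^{-K}\qquad\text{for all }0\le i<K.
\]
\end{lemma}
\begin{proof}
Choose the bits of $x^*$ in order, each time maximizing the measure of the strings that begin with the prefix chosen so far. The function $b(t)=\mu(\{x:\lambda(x)\ge t\})$ is non-increasing and satisfies $b(0)=1$, $b(m)\le4^{-K}$, and $b(t+1)\ge b(t)/2$. Let $t_i$ be the least $t$ with $b(t)\le4^{-i}$. Then $b(t_i)>4^{-i}/2$, so for $i<K$ we have
\[
b(t_i)-b(t_{i+1})>4^{-i}/2-4^{-i-1}=4^{-i-1}\ge4^{-K}.\qedhere
\]
\end{proof}

\begin{definition}
A set of $t\ge2$ strings is a \emph{comb} if it can be listed as $x_1,\dots,x_t$ so that, for some levels $\ell_1<\dots<\ell_{t-1}$, we have $\delta(x_i,x_j)=\ell_i$ whenever $i<j$. Its \emph{level set} is $\{\ell_1,\dots,\ell_{t-1}\}$.
\end{definition}

Any two or more elements of a comb again form a comb. By \eqref{eq:ultra}, strings with distinct values of $\lambda$ form a comb, whose level set consists of all of these values but the largest.

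\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $G$ be the given $(k-1)$-graph, with vertex set $\{0,\dots,m-1\}$. Define a $k$-graph $G'$ on $\{0,1\}^m$ by declaring a $k$-set to be a \emph{non-edge} exactly when it is a comb whose level set is a non-edge of $G$.

Suppose that $U$ is an independent set of size $n+1$ in $G'$. As $n\ge k\ge4$, every four elements of $U$ form a comb. Split $U$ into two classes according to the first coordinate on which its elements disagree. If both classes had at least two elements, we would get a $4$-set in which the minimum of $\delta$ is attained by four pairs, whereas in a comb of size four it is attained by three. So one class is a singleton. Removing it and repeating, we find that $U$ is a comb $x_1,\dots,x_{n+1}$, say with levels $\ell_1,\dots,\ell_n$. For any $(k-1)$-set $I\subseteq\{1,\dots,n\}$, the non-edge $\{x_i:i\in I\}\cup\{x_{n+1}\}$ has level set $\{\ell_i:i\in I\}$. Hence $\{\ell_1,\dots,\ell_n\}$ is independent in $G$, a contradiction.

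We next show that $G'$ is $\eta'$-porous, where $K=\lceil1/\eta\rceil+1$ and $\eta'=4^{-K}$. Let $\mu$ give each string measure at most $\eta'$, and apply Lemma~\ref{lem:path}. Define a probability measure $\nu$ on $V(G)$, supported on $[0,t_{K-1})$, by
\[
\nu(\ell)=\frac1{K-1}\cdot\frac{\mu(\{x:\lambda(x)=\ell\})}{\mu(\{x:t_i\le\lambda(x)<t_{i+1}\})}\qquad\text{for }t_i\le\ell<t_{i+1},\ 0\le i\le K-2.
\]
Since $\nu(\ell)\le1/(K-1)\le\eta$, there is a hole $L_1,\dots,L_{k-1}$ in $G$ with $\nu(L_a)\ge\eta$ for each $a$. We may assume that each $L_a$ lies in $[0,t_{K-1})$. Put
\[
W_a=\{x:\lambda(x)\in L_a\}\quad(1\le a<k),\qquad W_k=\{x:\lambda(x)\ge t_{K-1}\}.
\]
These sets are disjoint, with $\mu(W_k)\ge\eta'$ and $\mu(W_a)\ge(K-1)4^{-K}\nu(L_a)\ge\eta'$ for $a<k$. A $k$-set meeting all of them is a comb whose level set meets each of $L_1,\dots,L_{k-1}$, so it is a non-edge of $G'$. Thus $W_1,\dots,W_k$ is the required hole.
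\end{proof}

\section{Triple systems}\label{sec:base}
In this section we prove Theorem~\ref{thm:porous}\ref{it:lower}. Any three distinct strings can be labeled $x,y,z$ so that
\[
\delta(z,x)=\delta(z,y)<\delta(x,y).
\]
The string $z$ is uniquely determined, and we call it the \emph{outlier} of the triple.

The case $k=3$ of Theorem~\ref{thm:old} was proved by stepping up a graph. When a triple is decided by its two levels alone, an independent set of $t$ levels yields an independent set of $2^t$ strings, and this limits the method to quasipolynomial bounds. We instead let each vertex $z$ mark its own random set of prefixes. Roughly speaking, the outlier $z$ is joined to $x$ and $y$ if the last mark on each of them occurs just after they separate. The randomness gives quadratically many independent chances of an edge in any large set, as in the random tournament construction of Erd\H os and Hajnal \cite{EH72}. Insisting on the \emph{last} mark creates holes, because a mark that produces one edge at $z$ rules out many others. Finally, to keep the probability of an edge large, each triple inspects only a few prefix lengths.

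Fix integers $r\ge1$ and $D\ge2$, and let $m=D^r$. For $0\le j\le r$, a \emph{$j$-block} is an interval of levels of the form $[aD^j,(a+1)D^j)$, where $a$ is an integer. Each $(j+1)$-block is the union of $D$ consecutive $j$-blocks.

\begin{definition}
Given levels $\ell<\ell'$, let $j$ be the largest integer such that they lie in different $j$-blocks, and let $[a,b)$ be the $(j+1)$-block containing both. The set of \emph{checkpoints} of $(\ell,\ell')$ is
\[
C(\ell,\ell')=\{t:\ell'<t\le b\text{ and }D^j\text{ divides }t\}.
\]
\end{definition}

Note that $1\le|C(\ell,\ell')|\le D$, and that the smallest checkpoint is the right endpoint of the $j$-block containing $\ell'$. For example, if $D=10$ and $r=3$, then $C(214,263)=\{270,280,290,300\}$ and $C(214,763)=\{800,900,1000\}$.

\begin{definition}
For each $z\in\{0,1\}^m$, let $M_z$ be a set of binary strings of length at most $m$. The $3$-graph $G_M$ on $\{0,1\}^m$ is defined as follows. Given a triple $\{x,y,z\}$ with outlier $z$, let $C=C(\delta(z,x),\delta(x,y))$. The triple is an edge if and only if
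\begin{itemize}
\item $x|_t\in M_z$ and $y|_t\in M_z$ for $t=\min C$, and
\item $x|_t\notin M_z$ and $y|_t\notin M_z$ for every other $t\in C$.
\end{itemize}
\end{definition}

We need two facts about $G_M$. It is essential that the constant in the first does not depend on $D$.

\begin{lemma}\label{lem:porous}
For every choice of the sets $M_z$, the $3$-graph $G_M$ is $\eta$-porous, where $\eta=4^{-K}/2$ and $K=6^r+1$.
\end{lemma}

\begin{lemma}\label{lem:random}
For some choice of the sets $M_z$, the $3$-graph $G_M$ has no empty $S_{n,n}$ with $n=64D^2m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:porous}\ref{it:lower}]
Fix $r$ with $2/(r+2)<\eps$. Given a large $n$, let $D=\lfloor(n/64)^{1/(r+2)}\rfloor$. Then $64D^2m\le n$ and $m=D^r\ge n^{1-\eps}$. The two lemmas give an $\eta$-porous $3$-graph on $2^m$ vertices with no empty $S_{n,n}$, where $\eta$ depends only on $r$.
\end{proof}

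\subsection{Proof of Lemma~\ref{lem:porous}}
Let $\mu$ give each string measure at most $\eta$, and apply Lemma~\ref{lem:path}. Consider the $6^r+1$ levels $t_0,\dots,t_{K-1}$. If, for every $j<r$, they met at most six of the $j$-blocks in each $(j+1)$-block, then by induction each $j$-block would contain at most $6^j$ of them. This fails for $j=r$. So for some $j$ there are seven of these levels, $u_1<\dots<u_7$, lying in distinct $j$-blocks of a single $(j+1)$-block. Define
\begin{align*}
Z&=\{x:u_1\le\lambda(x)<u_2\},& Y&=\{x:u_3\le\lambda(x)<u_4\},\\
Y'&=\{x:u_5\le\lambda(x)<u_6\},& X&=\{x:\lambda(x)\ge u_7\}.
\end{align*}
These sets are disjoint, and each has measure at least $4^{-K}=2\eta$.

We claim that no $z\in Z$ lies both in an edge $\{z,y,x\}$ and in an edge $\{z,y',x'\}$, where $y\in Y$, $y'\in Y'$, and $x,x'\in X$. Suppose otherwise. By \eqref{eq:ultra}, both triples have outlier $z$, and their sets of checkpoints are
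\[
C=C(\lambda(z),\lambda(y))\qquad\text{and}\qquad C'=C(\lambda(z),\lambda(y')).
\]
The four levels $\lambda(z)<\lambda(y)<\lambda(y')<u_7$ lie in distinct $j$-blocks of the same $(j+1)$-block. Hence $t=\min C'$ satisfies
\[
t\in C\qquad\text{and}\qquad\min C<t\le u_7.
\]
The edge $\{z,y',x'\}$ therefore requires $x'|_t\in M_z$, while the edge $\{z,y,x\}$ requires $x|_t\notin M_z$. But $t\le u_7$ implies that $x|_t=x^*|_t=x'|_t$. This proves the claim.

Let $Z'$ be the set of $z\in Z$ that lie in no edge meeting both $Y'$ and $X$. Then $(Z',Y',X)$ is a hole, and by the claim so is $(Z\setminus Z',Y,X)$. One of $Z'$ and $Z\setminus Z'$ has measure at least $\eta$, which completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:random}}
Put each string into each $M_z$ with probability $1/D$, making all choices independently. For distinct $x,y\in\{0,1\}^m$, let
\[
P(x,y)=\{x|_t,\ y|_t:\delta(x,y)<t\le m\}.
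\]
Whether a triple $\{x,y,z\}$ with outlier $z$ is an edge depends only on $M_z\cap P(x,y)$. If $C$ is its set of checkpoints, then the $2|C|$ prefixes it inspects are distinct, so it is an edge with probability
\[
D^{-2}(1-1/D)^{2|C|-2}\ge D^{-2}(1-1/D)^{2(D-1)}\ge e^{-2}D^{-2}\ge\frac1{8D^2}.
\]

Fix disjoint $n$-sets $A,B\subseteq\{0,1\}^m$. Partition $B$ into $n/2$ pairs by repeatedly removing a pair $\{x,y\}$ that maximizes $\delta(x,y)$ among the remaining strings. When $\{x,y\}$ is removed, no other remaining string has a prefix in $P(x,y)$, since it would then share a longer prefix with $x$ or with $y$. It follows that the sets $P(x,y)$ of our pairs are pairwise disjoint.

In particular, different pairs have different longest common prefixes, because $P(x,y)$ contains both one-bit extensions of the longest common prefix of $x$ and $y$. A string $z\in A$ is the outlier of $\{x,y,z\}$ unless this prefix is one of the $m$ proper prefixes of $z$. So each $z\in A$ is the outlier for at least $n/2-m\ge n/4$ of our pairs.

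We have found at least $n^2/4$ triples with one vertex in $A$ and two in $B$, and they depend on disjoint sets of random choices. The probability that none of them is an edge is at most
\[
\exp\left(-\frac{n^2}{32D^2}\right)=e^{-2mn}.
\]
There are at most $2^{2mn}$ choices of $(A,B)$, so with positive probability $G_M$ has no empty $S_{n,n}$.\qed

\section{Linear hypergraphs}\label{sec:linear}
We can now deduce our Ramsey lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
If $H$ satisfies the hypothesis for a given $\eta$, then every $\eta$-porous $k$-graph is $H$-free. Indeed, applying the definition to the uniform measure on the vertices of a copy of $H$ would give a hole in $H$ with parts of size at least $\eta h$. The statement about $S_{n,n}$ thus follows from Theorem~\ref{thm:porous}\ref{it:lower}.

For \eqref{eq:main}, apply Theorem~\ref{thm:porous}\ref{it:lower} with $\eps/2$ in place of $\eps$ and $n'=\lfloor(n-k)/2\rfloor$ in place of $n$. When $n$ is large, the resulting $3$-graph has at least $2^{n^{1-\eps}}$ vertices and no independent set of size $2n'$. After $k-3$ applications of Proposition~\ref{prop:step}, we have a $k$-graph on at least $\twr_{k-1}(n^{1-\eps})$ vertices with no independent set of size $2n'+k-3\le n$. It is $\eta$-porous for every $\eta$ that is small enough in terms of $k$ and $\eps$, and hence it is $H$-free.
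\end{proof}

It remains to find hypergraphs of large girth without large holes. The classical deletion argument (see \cite{EH66}) supplies them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ from Theorem~\ref{thm:holes}, fix $g\ge2$, and let $h$ be large. Form a random $k$-graph on $h$ vertices by including each $k$-set independently with probability $p=h^{1-k}\log h$. The expected number of Berge cycles of length at most $g$ is at most
\[
\sum_{\ell=2}^g h^\ell(h^{k-2}p)^\ell=\sum_{\ell=2}^g(\log h)^\ell=o(h),
\]
so with probability $1-o(1)$ there are at most $h$ of them.

Given $k$ disjoint sets of size at least $\eta h$, the number of edges meeting all of them is binomial with mean at least $\eta^kh\log h$. By the Chernoff bound, it is at most $h$ with probability $e^{-\Omega(h\log h)}$. There are at most $(k+1)^h$ choices of the sets, so with probability $1-o(1)$ every choice has more than $h$ such edges.

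Fix an outcome with both properties, and delete one edge from each Berge cycle of length at most $g$. The resulting $k$-graph $H$ has girth greater than $g$, so it is linear, and it satisfies the hypothesis of Theorem~\ref{thm:holes}.
\end{proof}

\section{Upper bounds}\label{sec:upper}
For a vertex $z$ and vertex sets $X,Y$ in a $3$-graph $G$, let $e_z(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $\{x,y,z\}\in E(G)$. Both upper bounds rest on the following lemma. Its proof iterates sparse splittings, in the manner of Erd\H os and Hajnal \cite{EH89} and of Graham, R\"odl, and Ruci\'nski \cite{GRR}. The quasi-dense pairs of \cite{CHNP} serve a similar purpose.

\begin{lemma}\label{lem:dense}
Let $G$ be a $3$-graph with no empty $S_{n,n}$. Let $2\le q\le n$ be an integer, let $0<\gamma,\theta<1$, and put $d=\lceil\log n\rceil$. Let $A,B$ be disjoint non-empty vertex sets with $\gamma^{3n/q}|A|\ge n$, and put $\tau=\theta^{2d}|B|^2/n^3$. Then there are $A'\subseteq A$ and $B'\subseteq B$, with $|A'|\ge\gamma^{3n/q}|A|$ and $|B'|\ge\theta^d|B|$, such that the following holds. For any disjoint $X_1,\dots,X_q\subseteq B'$ of size at least $\theta|B'|$, fewer than $\gamma|A'|$ vertices $z\in A'$ satisfy
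\begin{equation}\label{eq:miss}
e_z(X_a,X_b)<\tau\qquad\text{for all }a\ne b.
\end{equation}
\end{lemma}
\begin{proof}
Suppose not. We maintain a set $A'\subseteq A$, initially $A$, and a rooted tree of subsets of $B$, initially consisting of the root $B$. While the tree has fewer than $n$ leaves, take a leaf $B'$ of least depth, and choose $X_1,\dots,X_q$ witnessing that $(A',B')$ fails the conclusion. Make these sets the children of $B'$, and keep only those vertices of $A'$ that satisfy \eqref{eq:miss}.

There are at most $\lceil(n-1)/(q-1)\rceil\le3n/q$ steps, and each retains at least a $\gamma$-fraction of $A'$. When a leaf of depth $i$ is split, there are at least $2^i$ leaves, so $i<\log n$. Thus every set in the tree has depth at most $d$ and size at least $\theta^d|B|$. The size conditions of the lemma therefore hold throughout, and the process continues until there are at least $n$ leaves.

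At the end, the leaves are disjoint, and $e_z(X,Y)<\tau$ for all $z\in A'$ and all distinct leaves $X,Y$. Choose $n$ vertices of $A'$, and a uniformly random vertex from each of $n$ leaves. A triple consisting of one of the former and two of the latter is an edge with probability less than $n^{-3}$. So some choice gives an empty $S_{n,n}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $n\ge2$, and let $G$ have no empty $S_{n,n}$. We show by induction on $h$ that there is $\kappa=\kappa(H,n)$, with $n\le\kappa=O_H(n(\log n)^{h-1})$, such that for every $W\subseteq V(G)$ of size at least $2^\kappa$ there are at least $2^{-\kappa}|W|^h$ homomorphisms from $H$ to $G[W]$. This suffices: at most $h^2|W|^{h-1}$ of these maps are not injective, so $G$ contains $H$ once $|V(G)|>h^22^\kappa$.

For $h=1$, take $\kappa=n$. For $h\ge2$, choose a vertex $u$ of $H$, let $\kappa'=\kappa(H-u,n)$, and put $\rho=2^{-\kappa'}$. We take $\kappa=C\kappa'\log n$, where $C$ is large in terms of $h$. Split $W$ into sets $A,B$ of size at least $|W|/3$, and apply Lemma~\ref{lem:dense} with $q=2$, $\gamma=1/h$, and $\theta=\rho/8$. For large $C$, the hypothesis of the lemma holds and $|B'|\ge8/\rho$. By induction, there are at least $\rho|B'|^{h-1}$ homomorphisms from $H-u$ to $G[B']$.

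Let the edges through $u$ be $\{u,v_i,w_i\}$ for $1\le i\le t$, and let $T=\{v_1,w_1,\dots,v_t,w_t\}$. Since $H$ has girth at least four, $|T|=2t$ and no edge of $H-u$ contains two vertices of $T$. Consequently, if a map $\varphi:V(H-u)\setminus T\to B'$ extends to a homomorphism from $H-u$ to $G[B']$, then its extensions form a product set $\prod_{i=1}^t(X_i\times Y_i)$, where $X_i$ and $Y_i$ are the sets of possible images of $v_i$ and $w_i$.

Call $\varphi$ \emph{rich} if it has at least $\rho|B'|^{2t}/2$ extensions. By averaging, at least $\rho|B'|^{h-1-2t}/2$ maps are rich. For a rich map, $X_i$ and $Y_i$ have size at least $\rho|B'|/2\ge4$, so they contain disjoint subsets of size at least $\theta|B'|$. Since $t\gamma\le1/2$, Lemma~\ref{lem:dense} shows that at least half of the vertices $z\in A'$ satisfy $e_z(X_i,Y_i)\ge\tau$ for every $i$. Mapping $u$ to such a vertex, we obtain in total at least
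\[
\frac\rho2|B'|^{h-1-2t}\cdot\frac{|A'|}2\cdot\tau^t
\]
homomorphisms from $H$ to $G[W]$. Here $|A'|\ge h^{-3n/2}|W|/3$, $|B'|\ge\theta^d|W|/3$, and $\tau\ge\theta^{2d}|W|^2/(9n^3)$. The count is therefore at least $2^{-O_h(\kappa'\log n)}|W|^h$, which completes the induction if $C$ is large enough.\qed

\subsection{Proof of Theorem~\ref{thm:porous}\ref{it:upper}}
Let $s=\lceil6/\eta\rceil\ge6$ and let $n$ be large. For $0\le j\le s+1$, define
\[
a_j=(8s)^{j-s-1},\quad q_j=\lceil n^{a_j}\rceil,\quad\gamma_j=q_j^{-s-1},\quad L_j=n^{1-a_j/2},\quad R_j=n^{1-a_j/4}.
\]
Since $a_j=8sa_{j-1}$, for $1\le j\le s$ we have
\begin{equation}\label{eq:scales}
q_{j-1}^{s+2}L_j=o(R_j),\qquad R_{j+1}\log n=o(L_j),\qquad\frac n{q_j}\log\frac1{\gamma_j}=o(L_j).
\end{equation}
Let $G$ be a $3$-graph on at least $2^{2R_1}$ vertices with no empty $S_{n,n}$. We show that $G$ is not $\eta$-porous, which proves the statement with $\eps=a_1/5$.

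Say that $z$ \emph{sees} a pair of sets $(X,Y)$ if $e_z(X,Y)>0$. Starting from $B_0=V(G)$, we construct for $j=1,\dots,s$ disjoint sets $X_j,Y_j\subseteq B_{j-1}$, together with subsets $A_j\subseteq X_j$ and $B_j\subseteq Y_j$, having the following properties.
\begin{enumerate}[(a)]
\item\label{p:a} Both $X_j$ and $Y_j$ have size at least $2^{-R_j/2}|B_{j-1}|$.
\item\label{p:b} We have $|A_j|\ge2^{-L_j/2}|X_j|$ and $|B_j|\ge2^{-L_j/2}|Y_j|$.
\item\label{p:c} Given $q_j$ disjoint subsets of $B_j$ of size at least $2^{-R_{j+1}}|B_j|$, fewer than $\gamma_j|A_j|$ vertices of $A_j$ see no pair of them.
\item\label{p:d} If $1\le i<j$, and $X\subseteq X_j$ and $Y\subseteq Y_j$ have relative size at least $2^{-L_j}$, then at most $\gamma_i|A_i|$ vertices of $A_i$ see $(X_j,Y_j)$ but not $(X,Y)$.
\item\label{p:e} For $1\le i\le j$, the set $A_{i,j}$ of vertices in $A_i$ that see all of $(X_{i+1},Y_{i+1}),\dots,(X_j,Y_j)$ has size at least $(2q_i)^{i-j}|A_i|$.
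\end{enumerate}
By \eqref{eq:scales}, the losses allowed in \ref{p:a} and \ref{p:b} satisfy
\begin{equation}\label{eq:loss}
\sum_{j=i+1}^s\frac{R_j+L_j}2\le R_{i+1}\qquad\text{for }0\le i<s.
\end{equation}
In particular, all sets of the sizes in \ref{p:a} and \ref{p:b} have at least $2^{R_1}\ge n$ vertices.

Suppose that stages $1,\dots,j-1$ are complete. Call a pair of disjoint sets \emph{stable} if it satisfies \ref{p:d} in the role of $(X_j,Y_j)$. To find a stable pair inside a set $B$, start with a balanced bipartition of $B$, and keep passing to a pair of subsets that violates \ref{p:d}. Shrinking a pair can only shrink the set of vertices that see it, and each step removes from this set more than a $\gamma_{j-1}$-fraction of some $A_i$. So the process stops within $s/\gamma_{j-1}$ steps, at a stable pair whose sets have size at least $2^{-2-sL_j/\gamma_{j-1}}|B|$.

In this way, choose $sq_{j-1}$ stable pairs $(X^1,Y^1),(X^2,Y^2),\dots$, the first inside $B_{j-1}$ and each subsequent pair $(X^{p+1},Y^{p+1})$ inside $Y^p$. By the first estimate in \eqref{eq:scales}, they all satisfy \ref{p:a}. We claim that one of them is seen by at least a $1/(2q_i)$-fraction of $A_{i,j-1}$ for every $1\le i<j$.

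If not, then by the pigeonhole principle there are $q_i$ pairs that fail for the same index $i$. At least half of $A_{i,j-1}$ sees none of these pairs, and by \ref{p:e} this amounts to at least $(2q_i)^{-s}|A_i|\ge\gamma_i|A_i|$ vertices. Since $X^{p'}\subseteq Y^p$ whenever $p<p'$, the $q_i$ corresponding sets $X^p$ are disjoint, and these vertices see no pair of them. By \eqref{eq:loss}, each of the sets has size at least $2^{-R_{i+1}}|B_i|$. This contradicts \ref{p:c} at stage $i$, and proves the claim.

Let $(X_j,Y_j)$ be the pair given by the claim, so that \ref{p:a} and \ref{p:d} hold, as does \ref{p:e} for $i<j$. Apply Lemma~\ref{lem:dense} to this pair with $q=q_j$, $\gamma=\gamma_j$, and $\theta=2^{-R_{j+1}}$, obtaining $A_j$ and $B_j$. Then \ref{p:c} holds, \ref{p:b} follows from \eqref{eq:scales}, and \ref{p:e} is trivial for $i=j$. This completes the construction.

The sets $V_i=A_{i,s}$, for $1\le i\le s$, are disjoint and non-empty. Let $\mu$ be the average of the uniform measures on them, so that each vertex has measure at most $1/s\le\eta$. Suppose that $G$ has a hole whose parts have measure at least $\eta$. Each part contains at least an $\eta/2$-fraction of $V_i$ for at least $\eta s/2\ge3$ indices $i$. We can therefore find $i<j<l$ and a hole $(V_i',V_j',V_l')$ whose parts are subsets of $V_i,V_j,V_l$, respectively, of relative size at least $\eta/2$.

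By \ref{p:e}, we have $|V_p'|>\gamma_p|A_p|$ for each $p\in\{i,j,l\}$. Moreover, $V_j'\subseteq X_j$ and $V_l'\subseteq Y_j$. Using \ref{p:b}, \eqref{eq:scales}, and \eqref{eq:loss}, we get
\[
|V_j'|\ge\gamma_j2^{-L_j/2}|X_j|\ge2^{-L_j}|X_j|
\qquad\text{and}\qquad
|V_l'|\ge\gamma_l2^{-R_{j+1}}|B_j|\ge2^{-L_j}|Y_j|.
\]
Every vertex of $V_i'$ sees $(X_j,Y_j)$, so by \ref{p:d} some vertex of $V_i'$ sees $(V_j',V_l')$. This is impossible in a hole, so $G$ is not $\eta$-porous.\qed

\section{Concluding remarks}
Theorem~\ref{thm:main} determines the largest tower height of $r(H,K_n\up k)$ over linear $k$-graphs $H$, but it does not determine the power of $n$ at the top of the tower. Our results on $S_{n,n}$ suggest that it is sharp in this respect too.

\begin{conjecture}\label{conj}
For every linear $3$-graph $H$ there is $c>0$ such that $r(H,K_n\up3)\le2^{n^{1-c}}$ for all large $n$.
\end{conjecture}

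We cannot prove this, nor even an upper bound of the form $2^{O_H(n^C)}$ with $C$ independent of $H$. The proof of Lemma~\ref{lem:dense} splits one set repeatedly, and pays for each split by shrinking a second set. To find an independent set, one has to split both, and the shrinking needed on one side may destroy the splits already made on the other.

It would also be interesting to know which linear $3$-graphs have Ramsey numbers exponential in a power of $n$. Almost all Steiner triple systems do, by Theorem~\ref{thm:holes}, while the Fano plane does not \cite{CHNP}. Our argument gives no small example, and we do not know the order of the smallest one.

\end{document}
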